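\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\cS{{\cal S}}
\def\cL{{\cal L}}
\def\inn{{\rm in}}
\def\out{{\rm out}}
\def\loc{{\rm loc}}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\begin{document}
\begin{flushleft}
{\Large\bf The Scattering Matrices of Local Quantum\\ Fields with Indefinite Metric}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all scattering matrices which occur in the scattering theory of Albeverio and Gottschalk for a neutral scalar field with indefinite metric and free asymptotic fields. In every space-time dimension $d\geq2$, Bose symmetry, Poincar\'e invariance, PCT invariance and a uniform temperedness condition are necessary and sufficient. The interpolating field is strictly local and can be chosen with a mass gap equal to the particle mass. In particular, every Poincar\'e and PCT invariant unitary operator on Fock space which fixes the vacuum and the one-particle states is the scattering operator of such a field.
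\end{abstract}
{\small\noindent{\bf Keywords}: {\it QFT with indefinite metric, inverse scattering problem, interpolating fields, anomalous thresholds.}}

\section{Introduction}
The inverse scattering problem of quantum field theory (QFT) asks which scattering matrices come from local fields. If locality is relaxed to weak locality, Baumg\"artel and Wollenberg \cite{BW} constructed interpolating fields with positive metric. If locality is kept and positivity is given up, the natural setting is that of Morchio and Strocchi \cite{MS}, see also \cite{Yn}.

Albeverio and Gottschalk \cite{AG} developed an LSZ theory in this setting. Building on the models of \cite{AGW}, they proved an interpolation theorem \cite[Theorem 4.5]{AG} for real polynomial transfer functions of uniformly bounded degree. General amplitudes were reached only approximately and below an energy cut-off, and exact unitarity was left open \cite[Remark 4.2]{AG}. Dipole asymptotics were added in \cite{Go}, and it is noted in \cite{AG2} that finite orders of perturbation theory give further solutions of the modified Wightman axioms. We are not aware of a more general interpolation theorem.

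Here we solve the inverse problem in the framework of \cite{AG}. The transfer functions may be complex, non-analytic, or distributions. They are reproduced exactly at all energies, our conditions on them are necessary, and the mass gap is the largest possible.

The proof rests on two observations. First, a combination of triangle graphs divides any on-shell amplitude by $k_i\cdot k_j$, in a limit and without creating spectrum below the particle mass $m$. By the Stone--Weierstrass theorem, local amplitudes are therefore dense. Second, subtracting from each external propagator a narrow continuum just above $m$ makes the Wightman functions small without changing the scattering matrix. Successive approximations can then be summed.

We use the graph rules for Wightman functions of Ostendorf \cite{Os} and Steinmann \cite{St}, written on a time contour \cite{Ke}, and Veltman's largest time argument \cite{Ve}. The mechanism behind the first observation is the anomalous threshold \cite{KSW}, and the calculation is related to the reduction of two-dimensional triangle graphs in \cite{KT}.

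The paper is organized as follows. Section 2, with Appendix A, recalls the framework and reformulates the Hilbert space structure condition. Section 3 derives the necessary conditions. Section 4 proves that they are sufficient, with three technical proofs postponed to Appendix B. Section 5 treats transfer functions and unitary operators.

\section{Indefinite metric and asymptotic fields}
Fix $d\geq2$ and $m>0$. As in \cite{AG}, $k^2$ is the Minkowski square, $\bar V^\pm_\mu$ are the closed mass cones, $\delta^\pm_\mu(k)=\theta(\pm k^0)\delta(k^2-\mu^2)$ and $\omega=(|{\bf k}|^2+m^2)^{1/2}$. The proper Lorentz group $\cL_+$ is generated by $\cL_+^\uparrow$ and ${\sf J}={\rm diag}(-1,-1,1,\dots,1)$. We put
$$P=\sum_lk_l,\qquad k_B=\sum_{l\in B}k_l,\qquad G(k)=(k_i\cdot k_j)_{i,j}.$$
We write $W_n(x)=\int e^{i\sum k_l\cdot x_l}\hat W_n(k)\,dk$ and integrate over positions with $d^dy/(2\pi)^d$. The adjoint in momentum space is $u^*(k)=\overline{u(-k_n,\dots,-k_1)}$.

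On $\cS_n=\cS(\R^{dn})$ let $\|f\|_q$ be the Schwartz norm with weight $\prod_l(1+|k_l|^2)^{q/2}$ and at most $q$ derivatives in each $k_l$. Its dual norm is $\|\cdot\|_{-q}$. By the Arzel\`a--Ascoli theorem:
\begin{itemize}
\item[(C)] A sequence which is bounded in $\|\cdot\|_{-q}$ and converges in $\cS_n'$ converges in $\|\cdot\|_{-q-1}$.
\end{itemize}

A functional $\underline Y=(Y_n)$ on a Borchers algebra fulfills the Hilbert space structure condition (HSSC) if $|\underline Y(\underline f^*\otimes\underline g)|\leq p(\underline f)p(\underline g)$ for a continuous Hilbert seminorm $p$. Truncated functionals carry a superscript $T$.

Let $\chi^\pm(k)=\theta(\pm k^0)\varphi(k^2-m^2)$, where $\varphi\in C_0^\infty((-m^2,m^2))$ is real and equals 1 near 0. Set
$$\chi_t(\out,k)=\chi^+(k)e^{i(k^0-\omega)t}+\chi^-(k)e^{i(k^0+\omega)t},$$
$\chi_t(\inn,k)=\chi_{-t}(\out,k)$ and $\chi_t(\loc,k)=1$. The form factor functional $\underline F$ of $\underline W$ has the components
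\begin{equation}\label{ff}
\hat F_n^a=\lim_{t_1,\dots,t_n\to+\infty}\ \prod_{l=1}^n\chi_{t_l}(a_l,k_l)\,\hat W_n,\qquad a\in\{\inn,\loc,\out\}^n.
\end{equation}
The times tend to infinity one after another, and the result must not depend on the order. The limit commutes with truncation \cite[Proposition 3.4]{AG}. The truncated scattering matrix $\hat S^T_{r,s}$ is the component of $\underline{\hat F}^T$ with $r$ labels ``in'' followed by $s$ labels ``out''.

\begin{condition}\label{theory}\rm
s1) $\underline W$ is tempered, normalized, Hermitean, Poincar\'e invariant and local, and has the cluster property and the HSSC. It has a mass gap $m_0>0$, that is, $k_l+\dots+k_n\in\bar V^+_{m_0}$ on ${\rm supp}\,\hat W_n^T$ for $2\leq l\leq n$.

\noindent s2) $\hat W_2^T=[\delta_m^-(k_1)+\int_{m_0}^\infty\delta^-_\mu(k_1)\rho(\mu)d\mu]\,\delta(P)$, with $\rho\geq0$ locally integrable and polynomially bounded.

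\noindent s3) $\underline F$ exists, is Poincar\'e invariant and fulfills the HSSC.

\noindent s4) For $n\geq3$, $\hat F_n^{T,a}$ is annihilated by $k_l^2-m^2$ if $a_l\neq\loc$, and is symmetric in $k_l,k_{l+1}$ if $a_l=a_{l+1}\neq\loc$.
\end{condition}

Items s1)--s3) form Condition 3.2 of \cite{AG}. By \cite[Theorem 3.3]{AG} they yield fields $\phi^\inn,\phi,\phi^\out$ on one indefinite inner product space, with vacuum functional $\underline F$, such that $\phi$ is local and relativistic and fulfills the LSZ asymptotic condition. Item s4) says that $\phi^{\inn/\out}$ are free fields: they obey the Klein--Gordon equation and the canonical commutation relations as operators. Note that s2) forces $m_0\leq m$.

\begin{definition}\rm
A family of distributions $Y\in\cS_n'$, with $n$ varying, is of {\it uniform order} if for each $j$ there is a $q_j$ with the following property. Every member with $n>j$ satisfies $|Y(f\otimes g)|\leq C\|f\|_{q_j}\|g\|_{q'}$ for $f\in\cS_j$, $g\in\cS_{n-j}$, where $C,q'$ may depend on $Y$ and $j$.
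\end{definition}

This holds in particular if all members have finite norm $\|\cdot\|_{-q}$ for one $q$, which is the sufficient condition used in \cite{AG}. The next lemma is proved in Appendix A; see \cite{Ho,Yn} for closely related criteria.

\begin{lemma}\label{hssc}
A normalized Hermitean functional $\underline Y$ fulfills the HSSC if and only if $\underline Y^T$ is of uniform order.
\end{lemma}

\section{Restrictions on the scattering matrix}
Let $X=X_n=\{k: k_l^2=m^2\ \forall l,\ P=0\}$. For $n\geq3$, each point of $X$ has at least two positive and two negative energies. Given a distribution $\Sigma_n$ supported in $X$, let $\Sigma_{r,n-r}$ be its part where $k_1^0,\dots,k_r^0<0<k_{r+1}^0,\dots,k_n^0$. In the notation of \cite{AG},
\begin{equation}\label{transfer}
\Sigma_n=2\pi i\,M_n(k)\prod_l\delta(k_l^2-m^2)\,\delta(P).
\end{equation}

\begin{condition}\label{adm}\rm
The sequence $\underline\Sigma=(\Sigma_n)_{n\geq4}$, $\Sigma_n\in\cS_n'$, satisfies:

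\noindent I1) $\Sigma_n$ is symmetric, and $(k_l^2-m^2)\Sigma_n=0$, $P\Sigma_n=0$;

\noindent I2) $\Sigma_n$ is invariant under $\cL_+$;

\noindent I3) the family $(\Sigma_{r,s})_{r,s\geq2}$ is of uniform order.
\end{condition}

\begin{proposition}\label{nec}
If $\underline W$ fulfills Condition \ref{theory}, there is a unique $\underline\Sigma$ fulfilling Condition \ref{adm} with $\hat S^T_{r,s}=\Sigma_{r,s}$ for $r,s\geq2$. All other $\hat S^T_{r,s}$ with $r+s\geq3$ vanish.
\end{proposition}

\noindent{\it Proof.} By s4), $\hat S^T_{r,s}$ is on shell and symmetric within each group of variables. The spectral condition gives $k_1^0<0<k_n^0$ on its support. Hence all in-energies are negative and all out-energies positive. This gives the vanishing statement and a unique symmetric extension with I1). Lemma \ref{hssc} gives I3).

For I2) we need Jost's PCT theorem \cite{Jo,SW}, which does not use positivity:
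$$W_n^T(x_1,\dots,x_n)=W_n^T({\sf J}x_n,\dots,{\sf J}x_1).$$
Indeed, if all $x_l-x_{l+1}$ lie in the wedge $x^1>|x^0|$, continuation of the boosts to the imaginary angle $\pi$ gives $W_n^T(x)=W_n^T({\sf J}x)$, and locality reverses the order. Both sides are boundary values from the same tube, so they agree everywhere. Since $\chi_t(\inn,{\sf J}k)=\chi_t(\out,k)$, we get $\hat S^T_{r,s}(k_1,\dots,k_n)=\hat S^T_{s,r}({\sf J}k_n,\dots,{\sf J}k_1)$. This is the ${\sf J}$-invariance of $\Sigma_n$.\qed

We call $\underline\Sigma$ the scattering data of $\underline W$. The derivation of I1) and I2) uses only the single distribution $W_n^T$.

\section{The general interpolation theorem}
\begin{theorem}\label{main}
For $d\geq2$ the following are equivalent.

\noindent(i) $\underline\Sigma$ fulfills Condition \ref{adm}.

\noindent(ii) $\underline\Sigma$ is the scattering data of a Wightman functional which fulfills Condition \ref{theory} for some $m_0>0$.

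\noindent(iii) The same holds with $m_0=m$.

For $d\geq3$ the functional in (iii) can be chosen so that (\ref{ff}) also converges when all times tend to infinity simultaneously, at arbitrary rates.
\end{theorem}

In view of Proposition \ref{nec}, it remains to construct the functional in (iii) from (i). We take $W_1=0$, $\hat W_2^T=\delta_m^-(k_1)\delta(P)$ and $W_3^T=0$, and we fix $n\geq4$ until the end of Step 4.

\medskip\noindent{\it Step 1) Graphs on a time contour.}
A {\it line of mass $\geq\mu>0$} is a Schwartz function $b(\alpha)=\int\rho(\lambda)e^{i\alpha\lambda}d\lambda$ which vanishes to infinite order at $\alpha=0$ and has ${\rm supp}\,\rho\subset[\mu^2,\infty)$. This class is stable under $d/d\alpha$ and under multiplication by real powers of $-i\alpha$. A line has four propagators:
$$\hat w_\pm(p)=2\pi\theta(\pm p^0)\rho(p^2),$$
$$\hat w_\to(p)=\int_0^\infty b(\alpha)e^{-i\alpha p^2}d\alpha,\qquad \hat w_\leftarrow(p)=\int_{-\infty}^0b(\alpha)e^{-i\alpha p^2}d\alpha.$$
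These are the Wightman and Feynman functions of the K\"all\'en--Lehmann weight $\rho$. Thus $w_\to(x)=w_\mp(x)$ and $w_\leftarrow(x)=w_\pm(x)$ for $\mp x^0\geq0$, and all four agree for $x^2\leq0$. Gaussian integration gives
\begin{equation}\label{gauss}
w_\to(x)=\int_0^\infty b(\alpha)\Big(\frac{\pi}{i\alpha}\Big)^{1/2}\Big(\frac{\pi}{-i\alpha}\Big)^{(d-1)/2}e^{ix^2/4\alpha}\,d\alpha,
\end{equation}
and the same integral over $\alpha<0$ gives $w_\leftarrow$. Both are Schwartz functions of $x^2$. Hence all four propagators are smooth and bounded, and
\begin{equation}\label{closed}
\nabla w=x\,w',\qquad x^2w=w'',\qquad\nabla\hat w=p\,\hat w''',
\end{equation}
where $w',w'',w'''$ are propagators of the same type for other lines.

To produce lines we use $h(\alpha)=\exp(-(-i\alpha)^{-1/2})$. The function $h-1$ is a symbol of negative order, holomorphic and bounded for ${\rm Im}\,\alpha>0$. So it is the Fourier transform of an integrable function on $[0,\infty)$. For $\rho_0\in C_0^\infty((\mu^2,\infty))$ we obtain lines
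\begin{equation}\label{supply}
b(\alpha)=h(\alpha/\kappa)\int\rho_0(\lambda)e^{i\alpha\lambda}d\lambda
\end{equation}
for which $\rho-\rho_0$ is bounded in $L^1$ and tends to 0 uniformly as $\kappa\to0$.

The {\it contour} consists of $2n-1$ copies of the time axis, called branches, numbered from left to right and joined at junctions. Odd branches run forward in time and even branches run backward. Consider a connected graph whose edges are lines. A {\it placement} $c$ assigns a branch to each vertex. A line between $v$ and $v'$ contributes $w_\sharp(y_v-y_{v'})$, where $\sharp=-$ if $c(v)<c(v')$, $\sharp=+$ if $c(v)>c(v')$, and $\sharp=\,\to$ or $\leftarrow$ on a common odd or even branch. Let $\Pi_c(y)$ be the product of these factors, with a sign $-1$ for each vertex on an even branch.

Each line contributes $w_-(y_v-y_{v'})$ with $v$ the end that comes first along the contour. This gives the {\it cancellation rule}:
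\begin{itemize}
\item[(R)] If a piece of the contour runs out and back over the same times, the placements of any nonempty set of vertices on this piece cancel, the remaining vertices being fixed elsewhere.
\end{itemize}
To see this, move the vertex closest to the turning point to the other side. The sign changes and the order along the contour does not.

Our graphs have $n$ marked vertices, labelled $1,\dots,n$. The following graphs are called {\it admissible}.
\begin{itemize}
\item Complete graphs on the marked vertices such that, for every splitting of the vertices into two nonempty sets, the mass bounds of the lines between the sets add up to at least $m$.
\item Graphs obtained from an admissible one by {\it attaching a triangle}. Two marks are moved from $y_i,y_j$ to new vertices $y_i',y_j'$. We add lines $y_i'y_i$ and $y_j'y_j$ of mass $\geq m-\epsilon$ and a line $y_i'y_j'$ of mass $\geq\epsilon$, where $0<\epsilon<m/2$.
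\end{itemize}
Attaching a triangle preserves the property of the splittings.

For a placement $c$ of the marked vertices, the {\it amplitude} $\hat A_c$ is defined on $\{P=0\}$ as follows. Take the Fourier transform of $\Pi$, remove the momentum conserving $\delta$-function, put the momenta at the unmarked vertices equal to zero, and sum over their placements. This is justified by (i) below, which is proved in Appendix B.

\begin{lemma}\label{reg}
For an admissible graph the following holds.

\noindent(i) The Fourier transform of each $\Pi_c$ is the $\delta$-function times a smooth $\cL_+^\uparrow$-invariant function with polynomially bounded derivatives.

\noindent(ii) Let $B\neq\emptyset,\{1,\dots,n\}$ be the set of labels placed to the right of a junction. Then $k_B\in\bar V_m^+$ on ${\rm supp}\,\hat A_c$. For a complete graph, $m$ can be replaced by the sum of the mass bounds of the lines crossing the junction.

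\noindent(iii) If $k_l^2\geq m^2/4$ for some $l$, then for all $\gamma,N$
$$|\partial^\gamma\hat A_c(k)|\leq C_{\gamma,N}(1+|k|)^{|\gamma|}(1+|G(k)|)^{-N}.$$
\end{lemma}

\noindent{\it Step 2) Density of on-shell amplitudes.}
By (iii), the family $A=(\hat A_c)_c$ restricts to a vector valued element of $C_0(X/\cL_+^\uparrow)$, the continuous functions vanishing at infinity. Let ${\cal C}$ be the closed span of these restrictions in the supremum norm. The next lemma is the core of the proof.

\begin{lemma}\label{divide}
${\cal C}$ is stable under multiplication by $1/(k_i\cdot k_j)$, $i\neq j$. Hence it is stable under multiplication by any continuous function of $G(k)$ with compact support.
\end{lemma}

\noindent{\it Proof.} Since $|k_i\cdot k_j|\geq m^2$ on $X$, the second statement follows from the first by the Stone--Weierstrass theorem. For the first, let $(i,j)=(1,2)$ and fix an admissible graph. By the Hahn--Banach theorem and dominated convergence, ${\cal C}$ contains every element of $C_0$ which arises from it by finitely many bounded pointwise limits. All limits below are of this kind. Put $v_i=k_i/m$ and $z=v_1\cdot v_2$.

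(a) {\it The soft limit.} Let $\beta_i(\tau)=\int\sigma_i(e)e^{ie\tau}de$, $i=1,2$, be Schwartz functions vanishing to infinite order at 0, with ${\rm supp}\,\sigma_i\subset[-1+\delta,\infty)$ and $\delta>0$. Let $w$ belong to a line of mass $\geq1$. Attach a triangle with the lines $2m\epsilon\,e^{i\alpha m^2}\beta_i(2m\epsilon\alpha)$ on $y_i'y_i$ and with the propagators $w(\epsilon x)$ on $y_1'y_2'$. This is admissible for small $\epsilon$.

The new amplitude is a finite sum of integrals of
$$\hat w_\sharp(\ell)\,\hat w^{(1)}(k_1-\epsilon\ell)\,\hat w^{(2)}(k_2+\epsilon\ell)\,\hat A_c(k_1-\epsilon\ell,k_2+\epsilon\ell,k_3,\dots,k_n)$$
over $\ell$. The last factor is bounded by Lemma \ref{reg} (iii), as $k_3$ is on shell. The product of the first three is $O((1+|\ell^2|)^{-N}(1+|v_1\cdot\ell|)^{-N})$ for every $N$, uniformly in $\epsilon$. This is integrable, as one sees in the rest frame of $v_1$. So as $\epsilon\to0$ the new amplitude for the placement $c'$ tends to
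\begin{equation}\label{soft}
(-1)^{c'(1)+c'(2)}\sum_c\Gamma(I_1,I_2,w_\sharp)\,\hat A_c,
\end{equation}
where, with $\beta=\beta_1\otimes\beta_2$,
$$\Gamma(I_1,I_2,w)=\int_{I_1\times I_2}\beta(\tau_1,\tau_2)\,w(\tau_1v_1-\tau_2v_2)\,d\tau_1d\tau_2 .$$
Here $c=c'$ except at the labels 1 and 2, and $\sharp$ is determined by $c'(1),c'(2)$. If $c(i)=c'(i)$, then $I_i=\R_+$ on an odd branch and $I_i=\R_-$ on an even one. Otherwise $I_i$ is $\R$ or empty.

(b) {\it Reduction to two dimensions.} Let $w^\lambda$ be the propagators of the free field of mass $\sqrt\lambda$ in two dimensions, regarded as functions of $x^2$ and ${\rm sgn}\,x^0$. They are Bessel functions, bounded by $C|\lambda x^2|^{-1/4}$. By (\ref{gauss}), a two-dimensional line is also a $d$-dimensional one, after multiplying $b$ by a constant times $(-i\alpha)^{d/2-1}$. Moreover
$$(\tau_1v_1-\tau_2v_2)^2=(\tau_1-\xi\tau_2)(\tau_1-\tau_2/\xi)$$
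with $\xi$ real. So $|x^2|^{-1/4}$ is locally in $L^{3/2}(d\tau_1)$, uniformly in $\tau_2$ and $z$.

Using (\ref{supply}), and then letting $\rho_0$ tend to the point mass at 1, we may therefore take $w=w^1$ in (\ref{soft}). We may also take $\beta(\tau)=\int\sigma(e)e^{i(e_1\tau_1+e_2\tau_2)}de$ with any $\sigma\in C_0^\infty((-1,1)^2)$: expand $\sigma$ into products, multiply by $h(\tau_1/\kappa)h(\tau_2/\kappa)$, and let $\kappa\to0$. The resulting $\Gamma$ is continuous in $z$.

(c) {\it Choice of $\sigma$.} Let $\nu_0$ be the signed measure on $(0,\pi)^2$ with weight 1 at the four points of $\{\pi/4,3\pi/4\}^2$ and weight $-2$ at $(\pi/2,\pi/2)$. Under $\nu_0$ the three angles $\phi_1+\phi_2$ and $\pm(\phi_1-\phi_2)$ have the same distribution modulo $2\pi$, namely $\delta_{\pi/2}+\delta_{-\pi/2}$. Smooth $\nu_0$ by convolving with the same narrow even probability density in each of the variables $\phi_1\pm\phi_2$. The result $\nu$ still has three equal distributions. Let $\sigma(e)de$ be the image of $\sin\phi_1\sin\phi_2\,\nu(d\phi)$ under $e_i=\cos\phi_i$.

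We claim that $\Gamma(I_1,I_2,w^1_\sharp)=0$ whenever $I_1=\R$ or $I_2=\R$. By symmetry and continuity we may assume $I_1=\R$ and $|z|>1$. The $\tau_1$-integral imposes $v_1\cdot\ell=-e_1$ on the momentum $\ell$ of $w^1$. This is impossible for $\ell^2=1$, which settles $w^1_\pm$. Since $w_\to+w_\leftarrow=w_++w_-$, it remains to treat $\hat w^1_\to=-i/(\ell^2-1-i0)$. In this case
$$\int_\R e^{ie_1\tau_1}w^1_\to(\tau_1v_1-\tau_2v_2)\,d\tau_1=\frac{2\pi^2i}{\sin\phi_1}\exp\Big(i\tau_2z\cos\phi_1-|\tau_2|\sqrt{z^2-1}\,\sin\phi_1\Big).$$
Choose a non-real $\vartheta$ with $\cos\vartheta=z$ and $\sin\vartheta=\mp i\sqrt{z^2-1}$. Integration over $\tau_2\in\R_\pm$ and over $\sigma$ gives a constant times
$$\int\frac{2\sin\phi_2\,\nu(d\phi)}{\cos\phi_2+\cos(\phi_1+\vartheta)}=\int\Big[\tan\frac{\vartheta+\phi_1+\phi_2}2-\tan\frac{\vartheta+\phi_1-\phi_2}2\Big]\nu(d\phi)=0.$$

(d) {\it The remaining term.} By (c), only $c=c'$ survives in (\ref{soft}), and exchanging $\R_+$ with $\R_-$ in either slot changes the sign of $\Gamma$. Each of $w_\to-w_-$, $w_\to-w_+$ and $w_\leftarrow-w_+$ is supported in one half of the light cone. On a suitable quadrant, $\tau_1v_1-\tau_2v_2$ lies in the opposite half. So $\Gamma$ does not depend on $\sharp$. Thus (\ref{soft}) equals $\gamma\hat A_{c'}$ for every $c'$, where
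$$\gamma=\Gamma(\R_+,\R_+,w^1_+)=\pi\int\sigma(e)\,de\int_\R\frac{d\xi}{(v_1\cdot\ell_\xi+e_1)(v_2\cdot\ell_\xi-e_2)}$$
and $\ell_\xi=(\cosh\xi,\sinh\xi)$.

The denominators stay away from zero, so we can let $\nu\to\nu_0$. Then $\sigma$ tends to the weights $\frac12$ at $(\pm2^{-1/2},\pm2^{-1/2})$ and $-2$ at the origin. With $|z|=\cosh\xi_0$, the limit of $\gamma$ is $2\pi\,{\rm sgn}\,z$ times
$$\int_\R\Big[\frac{2\cosh(2\xi-\xi_0)+2\cosh\xi_0}{\cosh2\xi\,\cosh2(\xi-\xi_0)}-\frac1{\cosh\xi\,\cosh(\xi-\xi_0)}\Big]d\xi .$$
The three terms give $\pi/\cosh\xi_0$, $2\xi_0/\sinh\xi_0$ and $-2\xi_0/\sinh\xi_0$. Hence $\gamma\to2\pi^2/z$, and $A/z\in{\cal C}$.\qed

We now introduce the combinations of amplitudes which will turn out to be the asymptotic form factors. For $a\in\{\inn,\out\}^n$, let $J_l$ be the left end of branch $2l-1$ if $a_l=\inn$, and its right end if $a_l=\out$. For $k\in X$ put
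$${\sf F}^a[A](k)=\sum_c\hat A_c(k),$$
summed over those $c$ which place each label $l$ to the right of $J_l$ if $k_l^0<0$, and to the left of $J_l$ if $k_l^0>0$. Define $1_a(k)=1$ if for some $r$
$$k_1^0,\dots,k_r^0<0<k_{r+1}^0,\dots,k_n^0\quad\mbox{and}\quad(a_r,a_{r+1})=(\inn,\out),$$
and $1_a(k)=0$ otherwise. If some $a_l=\loc$, set $1_a=0$.

\begin{lemma}\label{base}
For each $k^*\in X$ there are two admissible graphs and continuous functions $f_1,f_2$ near $G(k^*)$ with the following property. The family $A=f_1(G)A^{(1)}+f_2(G)A^{(2)}$ satisfies ${\sf F}^a[A]=1_a$ for all $a$ wherever $G(k)$ is near $G(k^*)$. The same holds after any relabelling.
\end{lemma}

\noindent{\it Proof.} Let $I$ and $I'$ be the labels with negative and positive energy. The unordered pair $\{I,I'\}$ is a locally constant function of $G$. Take complete graphs whose lines inside $I$ and inside $I'$ are $b_0(\Lambda^2\alpha)$, where $b_0(\alpha)=h(\alpha)\exp(i\alpha-(-i\alpha)^{1/2})$. These lines have mass $\geq\Lambda$.

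For large $\Lambda$, Lemma \ref{reg} (ii) shows that near $G(k^*)$ only those placements contribute which put $I$ on one branch and $I'$ on the same or a later one. Hence ${\sf F}^a=0$ unless $I=\{1,\dots,r\}$ for some $r$. In that case ${\sf F}^a$ is the sum over all placements on the branches between $J_r$ and $J_{r+1}$. Let $\alpha_\to(G)$ and $\alpha_\leftarrow(G)$ be the amplitudes with all vertices on one odd or one even branch. By (R), ${\sf F}^a$ equals $\alpha_\to$, $\alpha_\leftarrow$ or 0, according as $(a_r,a_{r+1})$ is $(\inn,\out)$, $(\out,\inn)$ or a pair of equal labels. It suffices to find two graphs with linearly independent vectors $(\alpha_\to,\alpha_\leftarrow)$ at $k^*$.

By (R) again, $-\alpha_\to-\alpha_\leftarrow$ is the amplitude with $I$ and $I'$ on adjacent branches. Also, a connected graph on one branch with all lines $b_0(\Lambda^2\alpha)$ has, up to a power of $\Lambda$, an amplitude which converges locally uniformly to a nonzero constant as $\Lambda\to\infty$. This follows from (\ref{schw}) by scaling, since $b_0>0$ on the positive imaginary axis, to which the parameters can be rotated.

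For the first graph, give the lines between $I$ and $I'$ the same heavy form. Then $\alpha_\to=-\alpha_\leftarrow\neq0$. For the second, give them mass $\geq\mu=m/(|I||I'|)$. Use (\ref{supply}) with small $\kappa$ and with $0\neq\rho_0\geq0$ supported close to $\mu^2$. Since $k_I^2\geq4m^2$, the phase space integral of the weights $\rho_0$ is positive. So $\alpha_\to+\alpha_\leftarrow\neq0$ for large $\Lambda$.\qed

A {\it system} is a finite linear combination of families $RA$, averaged over all relabellings. Here $A$ belongs to an admissible graph, and $R$ is 1 or a determinant $\det(k_{i_1},\dots,k_{i_d})$.

\begin{proposition}\label{dense}
For symmetric $M\in C_0(X/\cL_+)$ and $\varepsilon>0$ there is a system $A$ with $|{\sf F}^a[A]-1_aM|\leq\varepsilon(1+|k|)^d$ on $X$ for all $a\in\{\inn,\out\}^n$.
\end{proposition}

\noindent{\it Proof.} The vectors $k_1,\dots,k_n$ span a nondegenerate subspace, so $G$ determines their orbit under the full Lorentz group. Together with the determinants it determines their $\cL_+$-orbit. A product of two determinants is a polynomial in $G$. By the Stone--Weierstrass theorem, $M$ is therefore a uniform limit of finite sums $\sum_RR\,M_R(G)$ with $M_R$ continuous and compactly supported. Treat each $M_R$ by a partition of unity and Lemmas \ref{base} and \ref{divide}. Then multiply by $R$ and average over relabellings.\qed

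\noindent{\it Step 3) External legs.}
Put $u_\mu^\pm=2\pi\delta_\mu^\pm$ and $u_\mu^\to=-i/(k^2-\mu^2-i0)$. Fix $\zeta\in C_0^\infty((0,1))$ with integral 1. For small $\eta>0$ let
$$u^\sharp_{[\eta]}=u^\sharp_m-\int\zeta(\lambda)\,u^\sharp_{\mu(\lambda)}\,d\lambda,\qquad\mu(\lambda)^2=m^2+\eta\lambda .$$
For $a\in\{\inn,\out\}$ put $u^{\pm,a}=u_m^\pm$, $u^{\to,\inn}=u_m^-$ and $u^{\to,\out}=u_m^+$. In $\cS_1'$ we have
\begin{align}
\chi_t(a,\cdot)\,u^\sharp_{[\eta]}&\to u^{\sharp,a}&&(t\to\infty),\label{L1}\\
u^\sharp_{[\eta]}&\to0&&(\eta\to0),\label{L2}\\
\chi_t(a,\cdot)\,u^\sharp_{[\eta]}&\to\vartheta_s\,u^{\sharp,a}&&(\eta\to0,\ t\geq0,\ t\eta\to s\in[0,\infty]).\label{L3}
\end{align}
Here $\vartheta_s=1-\int\zeta(\lambda)e^{\pm is\lambda/2\omega}d\lambda$, with a sign depending on $a$ and on ${\rm sgn}\,k^0$, and $\vartheta_\infty=1$. On the mass shell the derivatives of $\vartheta_s$ are bounded uniformly in $s$.

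For (\ref{L1}), the smeared term is smooth and drops out by the Riemann--Lebesgue lemma. The other term is handled by $e^{it\varkappa}/(\varkappa-i0)\to2\pi i\delta(\varkappa)$ for $t\to+\infty$, and $\to0$ for $t\to-\infty$. Statement (\ref{L2}) is continuity in $\mu$.

For (\ref{L3}), pair with a test function, fix ${\bf k}$, and extract from $\chi_t$ the phase $e^{\pm it(\omega_\mu-\omega)}$, where $\omega_\mu^2=|{\bf k}|^2+\mu^2$. The remaining $k^0$-integral is Lipschitz in $\mu$, uniformly in $t$, so in it $\mu$ may be replaced by $m$. We are left with $\chi_tu_m^\sharp$ times $1-\int\zeta(\lambda)e^{\pm it(\omega_\mu-\omega)}d\lambda$, and this factor tends to $\vartheta_s$. Finally $\vartheta_0=0$, while $s>0$ forces $t\to\infty$.

By a {\it leg} we mean $u_m^\sharp$ or $u^\sharp_{[\eta]}$, possibly multiplied by a factor $\chi_t$. The mass shell constraints are not independent when all momenta are parallel. To deal with this we use the symmetric polynomial
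$$\Delta=\sum(D_{ij}D_{i'j'})^{2d+2},\qquad D_{ij}=(k_i\cdot k_j)^2-k_i^2k_j^2,$$
where the sum runs over all choices of two disjoint pairs. The next lemma is proved in Appendix B.

\begin{lemma}\label{prod}
For legs $u_1,\dots,u_n$ let $I(y)=\langle\bigotimes u_l,e^{iy\cdot P}\Delta f\rangle$. If at most one leg carries a factor $\chi_t$, then
$$|I(y)|\leq C(1+|y|)^{-d-1}\max_{|\gamma|\leq d+2}\sup_k\prod_l(1+|k_l|)^L\,|\partial^\gamma f(k)|,$$
where $L$ depends only on $d$, and $C$ does not depend on the legs. For $d\geq3$ any number of legs may carry factors $\chi_{t_l}$, if the norm of $f$ is replaced by $\|f\|_q$ with $q=q(n,d)$.
\end{lemma}

We define the product $\Delta\,\delta(P)\prod u_l(k_l)$ by $f\mapsto\int I(y)dy$. It is supported in the intersection of the supports of its factors. By dominated convergence, it commutes with the limits (\ref{L1})--(\ref{L3}). In particular,
$$\varpi=\Delta\,\delta(P)\prod_l2\pi\delta(k_l^2-m^2)$$
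is a positive measure on $X$. It integrates $\prod_l(1+|k_l|)^{-L'}$ for some $L'=L'(d)$.

For a system $A$, extended off $\{P=0\}$ by composing with $k_l\mapsto k_l-P/n$, set
\begin{equation}\label{V}
\hat V_\eta=\Delta\,\delta(P)\sum_c\hat A_c(k)\prod_{l=1}^nu_{[\eta]}^{\sharp(c,l)}(k_l).
\end{equation}
Here $\sharp(c,l)$ is $-$, $\to$ or $+$ according as $c(l)>2l-1$, $c(l)=2l-1$ or $c(l)<2l-1$. In position space, $x_l$ sits on branch $2l-1$ and is joined by a leg to the marked vertex $y_l$.

\begin{proposition}\label{legs}
$V_\eta$ is Poincar\'e invariant and local and has mass gap $m$. Its form factors $\hat F^a_\eta$ exist, are Poincar\'e invariant and satisfy s4). They are bounded in $\|\cdot\|_{-q_0}$ uniformly in $\eta$, where $q_0$ depends only on $d$. If no $a_l$ equals $\loc$, then $\hat F_\eta^a={\sf F}^a[A]\,\varpi$. Otherwise $\hat F_\eta^a\to0$ as $\eta\to0$.
\end{proposition}

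\noindent{\it Proof.} Invariance is manifest.

{\it Mass gap.} Let $I=\{l,\dots,n\}$ with $l\geq2$, and let $B$ be the set of labels on the branches $\geq2l-1$. Then
$$k_I=k_B+k_{I\setminus B}-k_{B\setminus I}.$$
The legs force $k_i\in\bar V_m^+$ for $i\in I\setminus B$ and $k_i\in\bar V_m^-$ for $i\in B\setminus I$. Either $k_B\in\bar V_m^+$ by Lemma \ref{reg} (ii), or $k_B=0$ and $B\neq I$. So $k_I\in\bar V_m^+$ in each term of (\ref{V}).

{\it Locality.} Take one graph and add the vertices $x_l$ with their legs. Multiply by $g(y_v)$ at each vertex $v$ of the graph, where $g\in C_0^\infty(\R^d)$, integrate over all $y_v$, and sum over placements. This gives a smooth function $V^g(x)$, covariant under simultaneous Lorentz transformations of $x$ and $g$.

Suppose $x_l^0=x_{l+1}^0$. The contour between these two points consists of two pieces which run out and back. The legs are continuous functions of time with values in the spatial distributions, so (R) applies at fixed times $y_v^0$. Only placements with no vertex between $x_l$ and $x_{l+1}$ remain. These are unchanged if $x_l$ and $x_{l+1}$ are exchanged together with the labels $l$ and $l+1$. By covariance the same holds for all spacelike $x_l-x_{l+1}$. Apply the differential operator $R\Delta$ and average over relabellings; the result is local.

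Now replace $g$ by $g(\epsilon\,\cdot)$, with $g(0)=1$. In momentum space this averages the vertex momenta, in both the amplitude and the $\delta$-function, over shifts $\epsilon q_v$ with weight $\prod\hat g(q_v)$. By Lemma \ref{reg} (i) and the majorant of Lemma \ref{prod}, the limit $\epsilon\to0$ is (\ref{V}). Hence $V_\eta$ is local.

{\it Form factors.} By (\ref{L1}) the limits can be taken one leg at a time, in any order. Each replaces $u_{[\eta]}^\sharp$ by $u^{\sharp,a_l}$, which amounts to moving $x_l$ to the junction $J_l$. This gives the mass shell condition and the formula ${\sf F}^a[A]\varpi$. If $a_l=a_{l+1}\neq\loc$, exactly two branches lie between $J_l$ and $J_{l+1}$. They cancel by (R), which gives the symmetry in s4). The last assertion follows from (\ref{L2}).

{\it Bounds.} Each term is supported in $k_n\in\bar V_m^+$. So we may multiply $\hat A_c$ by a smooth invariant cut-off supported in $k_n^2>m^2/4$. By Lemma \ref{reg} (iii), the derivatives of the product of order $\leq d+2$ are $O((1+|k|)^{2d+2})$, determinants included. Lemma \ref{prod} now gives $q_0$.\qed

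We take $q_0$ so large that also $\|M\varpi\|_{-q_0}\leq C\sup(1+|k|)^{-d}|M|$, and we write $\|\cdot\|_*=\|\cdot\|_{-q_0-1}$. For a distribution $\Xi$ on $X$ put
$$\Lambda^a\Xi=1_a\Xi+(1_{\bar a}\Xi)^*,\qquad\bar a=(a_n,\dots,a_1).$$
For $a=(\inn,\dots,\inn,\out,\dots,\out)$ this is just $\Xi_{r,s}$.

\begin{corollary}\label{approx}
Let $\Xi=M\varpi$ with $M\in C_0(X/\cL_+)$ symmetric. Let $\varepsilon>0$, and let $p$ be sufficiently large depending on $n,d$. There is a Hermitean, local, Poincar\'e invariant $V$ with mass gap $m$ whose form factors $\hat F^a$ exist, are Poincar\'e invariant, satisfy s4), and obey
\begin{equation}\label{est}
\|\hat F^a-\Lambda^a\Xi\|_*\leq\varepsilon,\qquad\sup_{t\geq0}\|\chi_t\hat F^a\|_{-p}\leq C\|\Xi\|_{-p}+\varepsilon .
\end{equation}
Here $C$ is independent of $\Xi$ and $\varepsilon$, and $\chi_t$ is an in- or out-factor in one variable with $a_l=\loc$. For $d\geq3$ it may be a product of such factors with independent times.
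\end{corollary}

\noindent{\it Proof.} Choose $A$ by Proposition \ref{dense} with a sufficiently small error, and let $V=V_\eta+V_\eta^*$. For small $\eta$ the first estimate follows from Proposition \ref{legs} and (C).

For the second, take any sequence $\eta\to0$ and any times $t=t(\eta)$. Along a subsequence, $t\eta$ converges in $[0,\infty]$. By (\ref{L2}), (\ref{L3}), Lemma \ref{prod} and (C), $\chi_t\hat F^a$ then converges in $\|\cdot\|_{-p}$. The limit is either zero or a purely asymptotic form factor multiplied by functions $\vartheta_s$. These multipliers are uniformly bounded for $\|\cdot\|_{-p}$, so the first estimate bounds the limit. Thus the second estimate holds for all small $\eta$.\qed

\noindent{\it Step 4) Summation.}
We need one more lemma from Appendix B.

\begin{lemma}\label{shell}
For each $q$ there is a $p$ with the following property. Every $\Sigma\in\cS_n'$ with I1), I2) and $\|\Sigma\|_{-q}<\infty$ is a $\|\cdot\|_{-p}$-limit of measures $M\varpi$ with $M\in C_0(X/\cL_+)$ symmetric.
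\end{lemma}

Choose $q>q_0$ with $\|\Sigma_n\|_{-q}<\infty$, and then $p\geq q$ large enough for Lemma \ref{shell} and Corollary \ref{approx}. Start with $\Sigma^{(0)}=\Sigma_n$. Given $\Sigma^{(i)}$, choose $\Xi_i=M_i\varpi$ with
$$\|\Sigma^{(i)}-\Xi_i\|_{-p}\leq2^{-i}.$$
Let $V_i$ be given by Corollary \ref{approx} for $\Xi_i$ and $\varepsilon=2^{-i}$, with form factors $\hat F_i^a$. By the proof of Proposition \ref{nec}, its scattering data $\Sigma[V_i]$ satisfy I1) and I2). By (\ref{est}), $\|\Sigma[V_i]-\Xi_i\|_*\leq C2^{-i}$. Hence
$$\Sigma^{(i+1)}=\Sigma^{(i)}-\Sigma[V_i]$$
again satisfies the hypotheses of Lemma \ref{shell}, and $\|\Sigma^{(i+1)}\|_{-p}\leq C2^{-i}$. It follows that
$$\sum_i\|\Xi_i\|_{-p}<\infty,\qquad\sum_i\Sigma[V_i]=\Sigma_n,\qquad\Big\|\Sigma_n-\sum_i\Xi_i\Big\|_*<\infty .$$

Since $\Lambda^{(\loc,\dots,\loc)}=0$, we have $\|\hat V_i\|_*\leq2^{-i}$. So we can define
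$$W_n^T=\sum_iV_i .$$
This distribution is Hermitean, Poincar\'e invariant and local, with mass gap $m$. The second estimate in (\ref{est}) allows each time limit to be exchanged with the sum over $i$. For $d\geq3$ it does the same for the simultaneous limit, which exists for each $V_i$ by Lemma \ref{prod}. Thus $\hat F_n^{T,a}=\sum_i\hat F_i^a$ exists, is Poincar\'e invariant and satisfies s4). Its scattering data are $\Sigma_n$, and
\begin{equation}\label{final}
\|\hat F_n^{T,a}-\Lambda^a\Sigma_n\|_*<\infty .
\end{equation}

Now let $n$ vary. The norm in (\ref{final}) has an order independent of $n$. The distribution $\Lambda^a\Sigma_n$ is a sum of terms $\Sigma_{r,s}$ and $\Sigma_{s,r}^*$. By I1) and I2),
$$\Sigma_{s,r}^*(k)=\overline{\Sigma_{r,s}(-{\sf J}k_1,\dots,-{\sf J}k_n)}.$$
So I3) shows that $\underline F^T$ is of uniform order. By Lemma \ref{hssc}, $\underline F$ fulfills the HSSC, and hence so does $\underline W$.

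Finally, the cluster property follows from locality and the mass gap, as in \cite{AG}. Indeed, the gap allows one to write $\underline W^T(f\otimes g_x)$, where $g_x$ is the translate of $g$, as $\underline W^T(f\otimes g'_x-g'_x\otimes f)$. Here $g'$ is a smooth positive energy part of $g$. The commutator tends to zero in spacelike directions. This proves Theorem \ref{main}.\qed

\section{Transfer functions and unitary operators}
\begin{corollary}
Let $d\geq3$. Let $M_n$ be measurable, complex valued, symmetric and $\cL_+$-invariant, with $|M_n|\leq C_n\prod_l(1+|k_l|)^L$ on $X_n$ for some $L$ independent of $n$. Then (\ref{transfer}) is the scattering data of a local field with indefinite metric and mass gap $m$.
\end{corollary}

\noindent{\it Proof.} Integrate first over two outgoing momenta. The two-particle phase space at squared energy $s$ is a constant times $(s-4m^2)^{(d-3)/2}s^{-1/2}$, which is bounded by a fixed power of $s$. So the $\Sigma_n$ are measures with $\|\Sigma_n\|_{-q}<\infty$ for one $q$, and Theorem \ref{main} applies.\qed

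This includes the polynomials of \cite[Theorem 4.5]{AG}. For $d=2$, Theorem \ref{main} applies whenever (\ref{transfer}) defines measures with such a bound. Some care is needed there, because a constant $M_4\neq0$ is not integrable at threshold.

\begin{remark}\rm
The uniformity in $n$ cannot simply be omitted. Let $d\geq3$ and $M_n=(\sum_{i<j}(k_i\cdot k_j)^2)^n$. Smear $\Sigma_{2,n-2}$ in $k_4,\dots,k_n$ with a nonnegative test function which does not vanish on the forward shell. The result is a multiple of a positive measure whose mass in a ball of large radius $\varrho$ is at least $c_n\varrho^{2n-C}$, with $C=C(d)$. So I3) fails for $j=3$, and these polynomials have no interpolating field.
\end{remark}

Let $\Theta$ be the antiunitary PCT operator on the Bose Fock space of mass $m$, given by $(\Theta\Psi)(p_1,\dots,p_r)=\overline{\Psi(-{\sf J}p_1,\dots,-{\sf J}p_r)}$. For a finite particle vector $\Psi$ with Schwartz wave functions, write $\Psi^{\inn/\out}$ for the corresponding asymptotic states.

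\begin{corollary}
Let $d\geq2$. Let ${\bf S}$ be a bounded operator on Fock space which commutes with the restricted Poincar\'e group and is the identity on the vacuum and on the one-particle states. There is a theory fulfilling Condition \ref{theory} with
$$\langle\Psi^\inn,\Phi^\out\rangle=(\Psi,{\bf S}\Phi)$$
if and only if $\Theta{\bf S}\Theta={\bf S}^*$. One can take $m_0=m$. If ${\bf S}$ is unitary, the inner product is positive semidefinite on the joint span of the in- and out-states. Modulo null vectors, both kinds of states are dense in this span.
\end{corollary}

\noindent{\it Proof.} Truncate the kernels of ${\bf S}$ between the $r$- and $s$-particle spaces. The vacuum and the one-particle space are spectral subspaces of the mass operator. So the truncated kernels with $r+s\geq3$ vanish unless $r,s\geq2$.

Each truncated kernel is a finite sum of permuted tensor products of bounded operators. Its values on products of Hermite functions therefore grow with a fixed power of the indices. This gives I3), by (\ref{herm}). Property I1) is clear, and I2) is equivalent to $\Theta{\bf S}\Theta={\bf S}^*$. Now apply Theorem \ref{main}. For unitary ${\bf S}$, the square of $\Psi^\inn+\Phi^\out$ equals $\|\Psi+{\bf S}\Phi\|^2$, which proves the rest.\qed

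Exact unitarity is thus compatible with locality in this framework. An example is multiplication of the two-particle $s$-wave by an arbitrary measurable phase depending on the energy. We do not decide whether there are nontrivial unitary solutions with polynomial transfer functions.

In our models the mass shell lies at the lower edge of a continuous spectrum. The classical analyticity theorems, such as \cite{Le}, assume that it is isolated, and we make no claim under that additional hypothesis. Nor do we claim positivity outside the span of the asymptotic states.

\appendix
\section{Truncation and the Hilbert space structure condition}
\noindent{\it Proof of Lemma \ref{hssc}.} The HSSC clearly implies that $\underline Y$ is of uniform order. Conversely, assume uniform order. For each $j$ choose a continuous Hilbert norm $p_j$ which dominates $\|\cdot\|_{q_j}$ and the finitely many norms needed for the last $j$ variables of $Y_{i+j}$, $i\leq j$. Then $|Y_{i+j}(f^*\otimes g)|\leq p_i(f)p_j(g)$ for $i\leq j$, and by Hermiticity for all $i,j$. The norm $(\sum_j2^{j+1}p_j^2)^{1/2}$ gives the HSSC.

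Let $(h_\nu)_{\nu\geq1}$ be the Hermite basis. Uniform order is equivalent to the bounds
\begin{equation}\label{herm}
|Y_n(h_{\nu_1}\otimes\dots\otimes h_{\nu_n})|\leq C_{j,n}(\nu_1\cdots\nu_j)^{K_j}(\nu_{j+1}\cdots\nu_n)^{K_{j,n}} .
\end{equation}
Each of $Y_n$ and $Y_n^T$ is a finite linear combination of products of components of the other functional, taken over ordered subsets of the variables. Those variables of a factor which are among the first $j$ form an initial segment of length at most $j$. So (\ref{herm}) passes from $\underline Y$ to $\underline Y^T$ and back.\qed

\section{Proof of Lemmas \ref{reg}, \ref{prod} and \ref{shell}}
\noindent{\it Proof of Lemma \ref{reg}.} For a connected graph on one odd branch, (\ref{gauss}) and Gaussian integration give the parametric formula
\begin{equation}\label{schw}
{\rm const}\int_{\alpha_e>0}\prod_eb_e(\alpha_e)\,U(\alpha)^{-d/2}e^{-iQ_\alpha(k)}\,d\alpha .
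\end{equation}
The constant is nonzero, $U$ is the Kirchhoff polynomial, and $Q_\alpha$ is linear in $G(k)$ and homogeneous of degree one in $\alpha$. On an even branch the negative orthant appears instead. Both $U^{-1}$ and the coefficients of $Q_\alpha$ are bounded by a power of $\max_e(|\alpha_e|+|\alpha_e|^{-1})$. So (\ref{schw}) is smooth with polynomially bounded derivatives.

For a general placement, call a line cut if its ends lie on different branches. Apply (\ref{schw}) to the components which remain after deleting the cut lines. Remove all $\delta$-functions but one by solving for the momenta of the cut lines in a spanning tree of the components. The integrand is then smooth, with polynomially bounded derivatives. On its support, the momenta of the lines crossing a junction lie in their forward mass cones and add up to the total momentum to the right of it. Hence the integration extends over a ball of radius $C|k|$. This proves (i) and (ii).

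For (iii) we work on the space of $n$ positions modulo translations. Let ${\cal H}^s$ consist of the $f$ with $y^\alpha\partial^\gamma f\in L^2$ for $|\alpha|+|\gamma|\leq s$. Fix $s$ such that the dual ${\cal H}^{-s}$ contains the bounded functions. These spaces are Fourier invariant. Multiplication by a function with $|\partial^\gamma w|\leq C_\gamma(1+|y|)^{|\gamma|}$ is bounded on them. By (\ref{closed}), this covers multiplication by $w_\sharp(y_i-y_j)$ in position space and by $\hat w_\sharp(k_i)$ in momentum space.

Let ${\cal A}$ be the operator algebra generated by the Minkowski products of the $y_i-y_j$ and the $\partial_i$. We claim that ${\cal A}A_c\subset{\cal H}^{-s}$. For a complete graph, every product of two differences is a linear combination of the $(y_i-y_j)^2$. By (\ref{closed}), ${\cal A}A_c$ then consists of finite sums of products of propagators, which are bounded.

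Attaching a triangle consists of two multiplications in momentum space, one in position space, and a finite sum. By (\ref{closed}), moving an element of ${\cal A}$ to the right past such a multiplier produces a finite sum of such multipliers followed by elements of ${\cal A}$. The claim follows by induction.

In particular $(1+|G|^2)^N\hat A_c\in{\cal H}^{-s}$ for all $N$, with $s$ fixed. Near the set where ${\bf k}_l=0$ and $|k_l^0|\geq m/2$, we have $|k|\leq C(1+|G(k)|)$. So on balls of a fixed small radius centred in this set, a negative Sobolev norm of $\hat A_c$ decreases faster than any power of $|k|$. By (i), each positive Sobolev norm grows at most polynomially. Interpolation shows that all derivatives decrease rapidly there. A boost of norm $O(|k_l|)$ to the rest frame of $k_l$ now gives (iii).\qed

\noindent{\it Proof of Lemma \ref{prod}.} For $0<\delta<1$ and all real $s$ one has
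\begin{equation}\label{pv}
\Big|\int\frac{e^{is\varkappa}\psi(\varkappa)}{\varkappa\pm i0}\,d\varkappa\Big|\leq C_\delta\big(\|\psi\|_{C^\delta}+\|\psi\|_{L^1}\big),
\end{equation}
as is seen by subtracting $\psi(0)$ on $|\varkappa|\leq1$. Split $u_\mu^\to$ into its two poles in $k^0$, and note that the phases of $\chi_t$ are linear in $k^0$. It follows that every leg satisfies
$$|\langle u,e^{iy\cdot k}f\rangle|\leq C_\delta\|(1+|k|^2)^df\|_{C^\delta},$$
uniformly in $y,t,\eta$. Applying a functional on $C^\delta$ to one variable of a $C^{\delta'}$ function leaves a $C^{\delta'-\delta}$ function of the others. With $\delta=1/(n+1)$ we obtain
\begin{equation}\label{tensor}
\Big|\Big\langle\bigotimes u_l,e^{iy\cdot P}f\Big\rangle\Big|\leq C\Big\|\prod_l(1+|k_l|^2)^df\Big\|_{C^1}.
\end{equation}

In each summand of $\Delta$, one of the two pairs, say $\{1,2\}$, has no leg carrying $\chi_t$. For a vector ${\sf e}$ consider the vector field $Z$ with components
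$$Z_1=({\sf e}\cdot k_2)\big((k_1\cdot k_2)k_1-k_1^2k_2\big),\qquad Z_2=D_{12}{\sf e}-Z_1,\qquad Z_l=0\quad(l>2).$$
It annihilates $k_1^2$ and $k_2^2$, hence also $\bigotimes u_l$, and
$$Ze^{iy\cdot P}=i({\sf e}\cdot y)D_{12}e^{iy\cdot P}.$$
One integration by parts thus gains a factor $|y|^{-1}$, at the cost of one derivative and two powers of $D_{12}$. Do this $d+1$ times and apply (\ref{tensor}). All polynomials involved have degrees depending only on $d$. This proves the first assertion.

Now let $d\geq3$. We claim that each leg satisfies
$$|\langle u,e^{iy\cdot k}f\rangle|\leq C(1+|y|)^{-(d-1)/2}\|f\|_q$$
uniformly in $t$ and $\eta$. The part of $u$ away from the mass shell is smooth and contributes a rapidly decreasing function of $y$. On ${\rm supp}\,\chi^\pm$ use the variables $\varkappa=k^0\mp\omega$ and ${\bf k}$. The pairing becomes $\int e^{i(\pm\omega y^0-{\bf k}\cdot{\bf y})}\psi({\bf k})\,d{\bf k}$, where $\psi$ is the $\varkappa$-integral.

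At fixed $\varkappa$, a ${\bf k}$-derivative acts on $u^\sharp_m$ and $u^\sharp_{[\eta]}$ as a smooth multiple of $\xi\partial_\xi$, where $\xi=k^2-m^2$. This operator sends $u_m^\sharp$ to $-u_m^\sharp$. In the smeared term it replaces $\zeta$ by $\lambda\zeta'$. So by (\ref{pv}), $\psi$ stays in a bounded subset of $\cS(\R^{d-1})$. The claim is then the standard decay estimate for Klein--Gordon wave packets, cf. \cite{RS}.

The product of $n\geq4$ such bounds is $O((1+|y|)^{-2(d-1)})$, and $2(d-1)\geq d+1$. The kernel theorem extends the estimate from product test functions to $\cS_n$.\qed

\noindent{\it Proof of Lemma \ref{shell}.} We can average over permutations and ${\sf J}$ at the end. So it suffices to treat one pattern of energy signs $\epsilon_l$, with $\epsilon_n=1$, and $\cL_+^\uparrow$-invariance.

Boost $k_n$ to rest. Then $\Sigma$ corresponds to a rotation invariant tempered distribution $u$ on the space $\{\sum_{l<n}{\bf k}_l=0\}$, with
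$$Eu=0,\qquad E=m+\sum_{l<n}\epsilon_l\,\omega({\bf k}_l).$$
This correspondence loses a fixed finite order in either direction. It suffices to approximate $u$ by measures $g\,\delta(E)$, with $g$ continuous and compactly supported in $\{E=0,\Delta\neq0\}$, and then to average over rotations.

The set $\{\Delta\neq0\}$ is dense in $X$. To see this, go to the centre of mass frame. Move two incoming spatial momenta apart at fixed sum, and do the same with two outgoing ones. By strict convexity of $\omega$ both total energies increase, and the two increments can be made equal and arbitrarily small.

Apply the Hahn--Banach theorem in ${\cal H}^{-s}$, with $s$ large compared with the order of $u$. We must show that $u(f)=0$ if $f\in{\cal H}^s$ vanishes on $\{E=0\}$. By a partition of unity this is a local question. Near a regular point of $E$ we have $f=Ef_1$ with $f_1$ sufficiently smooth, and we are done.

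At a critical point of $E$ all velocities agree. On $\{E=0\}$ this happens only if $\sum_{l\leq n}\epsilon_l=0$ and all ${\bf k}_l=0$. The Hessian there is $\sum_{l<n}\epsilon_l|{\bf k}_l|^2/m$. It is nondegenerate because $\sum_{l<n}\epsilon_l\neq0$, and indefinite because $n\geq4$. By the Morse lemma we may take $E$ to be this quadratic form.

Each homogeneous part of the Taylor polynomial of $f$ vanishes on the cone $E=0$. It is therefore divisible by $E$, and is annihilated by $u$ after localization. The remainder vanishes to high order at the origin. It is thus a limit, in a norm for which $u$ is continuous, of functions which vanish on the cone and near the origin. These were treated above.\qed

\begin{thebibliography}{99}\small
\bibitem{AG} S. Albeverio, H. Gottschalk, Scattering theory for quantum fields with indefinite metric, Commun. Math. Phys. 216 (2001) 491--513; arXiv:math-ph/0501031.
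\bibitem{AG2} S. Albeverio, H. Gottschalk, Nontrivial models of quantum fields with indefinite metric, arXiv:math-ph/0501032.
\bibitem{AGW} S. Albeverio, H. Gottschalk, J.-L. Wu, Models of local relativistic quantum fields with indefinite metric (in all dimensions), Commun. Math. Phys. 184 (1997) 509--531.
\bibitem{BW} H. Baumg\"artel, M. Wollenberg, A class of nontrivial weakly local massive Wightman fields with interpolating properties, Commun. Math. Phys. 94 (1984).
\bibitem{Go} H. Gottschalk, Scattering theory for dipole quantum fields, arXiv:math-ph/0703032.
\bibitem{Ho} G. Hofmann, The Hilbert space structure condition for quantum field theories with indefinite metric and transformations with linear functionals, Lett. Math. Phys. 42 (1997).
\bibitem{Jo} R. Jost, Eine Bemerkung zum CTP Theorem, Helv. Phys. Acta 30 (1957).
\bibitem{KT} G. K\"all\'en, J. Toll, Special class of Feynman integrals in two-dimensional space-time, J. Math. Phys. 6 (1965).
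\bibitem{KSW} R. Karplus, C. M. Sommerfield, E. H. Wichmann, Spectral representations in perturbation theory I, Phys. Rev. 111 (1958).
\bibitem{Ke} L. V. Keldysh, Diagram technique for nonequilibrium processes, Sov. Phys. JETP 20 (1965).
\bibitem{Le} H. Lehmann, Analytic properties of scattering amplitudes as functions of momentum transfer, Nuovo Cimento 10 (1958).
\bibitem{MS} G. Morchio, F. Strocchi, Infrared singularities, vacuum structure and pure phases in local quantum field theory, Ann. Inst. H. Poincar\'e A 33 (1980) 251.
\bibitem{Os} A. Ostendorf, Feynman rules for Wightman functions, Ann. Inst. H. Poincar\'e A 40 (1984).
\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics III: Scattering Theory, Academic Press, 1979.
\bibitem{St} O. Steinmann, Perturbation theory of Wightman functions, Commun. Math. Phys. 152 (1993) 627--645.
\bibitem{SW} R. F. Streater, A. S. Wightman, PCT, Spin and Statistics, and All That, Benjamin, 1964.
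\bibitem{Ve} M. Veltman, Unitarity and causality in a renormalizable field theory with unstable particles, Physica 29 (1963).
\bibitem{Yn} J. Yngvason, Remarks on the reconstruction theorem for field theories with indefinite scalar product, Rep. Math. Phys. 12 (1977).
\end{thebibliography}
\end{document}
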